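\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\fl}{\mathit{flat}}
\newcommand{\Tf}{\mathit{Tf}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\brk}{\mathbf{rk}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[Edge invariants of equivariant models]{Edge invariants of equivariant models:\\ a short proof that they determine the tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

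\begin{abstract}
Casanellas and Fern\'andez-S\'anchez showed that, under any equivariant model of evolution, the edge invariants of a trivalent tree cut out its variety inside a dense open subset of the union of all the tree varieties. Their proof goes through the generic rank of every flattening. We give a self-contained proof of about one page. It evaluates the edge invariants at a tensor with entries $0$ and $1$, the same for all models, and it uses neither a rank formula nor Buneman's Splits Equivalence Theorem.
\end{abstract}

\maketitle

\section{Introduction}

The distributions that a Markov process on a tree $T$ can produce at the leaves lie on an algebraic variety $V(T)$. Since the work of Cavender and Felsenstein \cite{CaF87} and Lake \cite{Lak87}, equations of this variety have been used to decide which tree a distribution comes from. A convenient setting is that of the \emph{equivariant models} of Draisma and Kuttler \cite{DK09}, which covers the Jukes--Cantor, Kimura, strand symmetric and general Markov models. Complete sets of equations are hard to obtain, but every edge of $T$ supplies some simple ones. They are minors of matrices, and are called \emph{edge invariants} (see \cite{AR08}, \cite{DK09}).

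Casanellas and Fern\'andez-S\'anchez proved that no other equations are needed to tell trees apart. Our purpose is to give a simpler proof of their result \cite[Theorem 4.4]{CF11}, with the same open sets (see Theorem \ref{main} for the precise statement).

\begin{mainthm}
Fix an equivariant model and a set of leaves. For every trivalent tree $T$ on these leaves, let $U_T\subseteq V(T)$ be the dense open set where all thin flattenings have their largest rank. A point of $\bigcup_T U_T$ lies on the variety of a trivalent tree $T_0$ exactly when the edge invariants of $T_0$ vanish at it.
\end{mainthm}

Let us recall how statements of this kind have been proved. The proof in \cite{CF11}, which extends work of Eriksson \cite{Eri05}, computes the generic rank along every bipartition of the leaves. It decomposes the tree into a trunk and boughs and builds suitable parameters by recursion. Snyman, Fox and Bryant \cite{SFB23} obtain the rank of the ordinary flattening from disjoint paths, marginalization and an induction on conditional distributions. The recent papers \cite{CF23} and \cite{CFGHS26} on equivariant models quote these results for trees.

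The shortest argument known to us is the one used for the general Markov model in \cite[Proposition 15.4.4]{Sul18}; see also \cite{AKR17} and \cite[\S4]{OS26}. There the Splits Equivalence Theorem \cite{Bun71} provides an edge of $T$ incompatible with a given bipartition. One puts a generic matrix on this edge and the identity on the others, and computes the rank. The idea of letting a single edge act was used for quartets by Allman and Rhodes \cite{AR06}.

We borrow that idea and simplify the rest of the argument in two ways. First, we put on the edge the matrix of ones instead of a generic matrix. This cuts the tree in two, and the resulting tensor
\[
\Big(\sum_a a\otimes\dots\otimes a\Big)\otimes\Big(\sum_b b\otimes\dots\otimes b\Big)
\]
depends only on the split of the edge. It belongs to all equivariant models at once, and the flattening we need is an identity matrix padded with zeros. (Up to a scalar, it is one of the partition distributions used in \cite{MMS08} to study mixtures.) Second, we use neither the existence nor the uniqueness part of the Splits Equivalence Theorem. The familiar device of removing cherries (cf.\ \cite{SS03}), applied to both trees at the same time, produces the two edges we need in a few lines. The only facts we quote are Maschke's theorem, Schur's lemma and the irreducibility of a parameterized variety.

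Section 2 contains the definitions. Section 3 contains the argument, and the theorem is deduced at the beginning of Section 4. The proof does not depend on anything after that point. In the remainder we show that one block of each thin flattening is enough, recover the generic ranks from the same two matrices, and give examples in Section 5.

\section{Preliminaries}

Let $L=\{1,\dots,n\}$, $n\geq 3$. All our trees have their leaves labelled by $L$, and are taken up to isomorphisms that preserve the labels. We write $E(T)$ for the set of edges of $T$, and $\T$ for the set of \emph{trivalent} trees, those whose interior vertices have degree $3$. A \emph{cherry} is a pair of leaves with a common neighbour. Every trivalent tree has one, at the end of a longest path.

A \emph{bipartition} $L_1\mid L_2$ divides $L$ into two non-empty parts. Deleting an edge $e$ of a tree gives a bipartition, the \emph{edge split} of $e$, which we also denote by $e$. Two bipartitions $L_1\mid L_2$ and $M_1\mid M_2$ \emph{cross} if the four sets $L_i\cap M_j$ are non-empty.

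\subsection{Equivariant models}
Let $B$ be a set of $k$ states, $W$ the complex vector space with basis $B$, and $G$ a group of permutations of $B$. The pair $(G,W)$ is an \emph{equivariant model}. We assume $k\geq2$: for $k=1$ every tree variety is the whole ambient space, and there is nothing to prove.

For $S\subseteq L$, let $\otimes_SW$ be the tensor product of copies of $W$ indexed by $S$, with $G$ acting on all the factors. For $a\in B$ we put $a^S=a\otimes\dots\otimes a\in\otimes_SW$. The ambient space is the space $\LL=(\otimes_LW)^G$ of invariant tensors.

\begin{defn}
Let $T$ be a tree, and call $e_0,e_1$ the ends of an edge $e$. A choice of parameters is a family $A=(A_e)_{e\in E(T)}$ of complex $B\times B$ matrices with $A_e(ga,gb)=A_e(a,b)$ for all $g\in G$. It determines the tensor
\begin{equation}\label{psi}
\Psi_T(A)=\sum_{x}\ \Big(\prod_{e\in E(T)}A_e(x_{e_0},x_{e_1})\Big)\bigotimes_{i\in L}x_i\ \in\ \LL,
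\end{equation}
where $x$ runs over all assignments of a state $x_v\in B$ to each vertex $v$. The variety $V(T)$ is the Zariski closure of the image of $\Psi_T$.
\end{defn}

This is the recursive definition of \cite{CF11} written out in full. Exchanging the ends of $e$ amounts to transposing $A_e$. As the parameters form a vector space, $V(T)$ is irreducible. Notice that the identity matrix and the matrix of ones are allowed for every $G$.

\subsection{Flattenings and edge invariants}
Let $N_1,\dots,N_s$ be the irreducible representations of $G$. By Maschke's theorem, each $G$-module is a direct sum of copies of the $N_t$, and the multiplicities cannot grow on passing to a submodule or a quotient. We write $\m(l)$ for the $s$-tuple of multiplicities of $W^{\otimes l}$, and $\m=\m(1)=(m_1,\dots,m_s)$. Tuples are compared entry by entry.

Identify $W$ with its dual by means of the basis $B$. Given a bipartition $\beta=L_1\mid L_2$, a tensor $\psi\in\LL$ then becomes a $G$-equivariant linear map
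\[
\fl_\beta\,\psi:\otimes_{L_1}W\longrightarrow\otimes_{L_2}W,
\]
its \emph{flattening}. Decompose both sides into irreducibles. By Schur's lemma the flattening takes the form $\bigoplus_t \mathrm{id}_{N_t}\otimes\psi_t$, where the $\psi_t$ are matrices depending linearly on $\psi$. The \emph{thin flattening} is $\Tf_\beta(\psi)=(\psi_1,\dots,\psi_s)$, and we put $\brk\Tf_\beta(\psi)=(\rk\psi_1,\dots,\rk\psi_s)$. The image of $\mathrm{id}_{N_t}\otimes\psi_t$ consists of $\rk\psi_t$ copies of $N_t$, so
\begin{equation}\label{image}
\brk\Tf_\beta(\psi)\ \text{ is the tuple of multiplicities of }\ \im(\fl_\beta\,\psi).
\end{equation}

\begin{defn}
Let $I_\beta$ be the ideal generated by the minors of order $m_t+1$ of $\psi_t$, for $t=1,\dots,s$. The \emph{edge invariants} of $T$ are the polynomials in $\sum_{e\in E(T)}I_e$. Their zero set is
\[
Z(T)=\{\psi\in\LL\mid \brk\Tf_e(\psi)\leq\m\ \text{ for all } e\in E(T)\}.
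\]
\end{defn}

\section{The edge invariants of two trees}

The whole content of the theorem is in the following statement.

\begin{prop}\label{key}
Let $T,T_0\in\T$.
\begin{itemize}
\item[(i)] $V(T)\subseteq Z(T)$.
\item[(ii)] If $T\neq T_0$, there are a point $\delta\in V(T)$ and an edge $e$ of $T_0$ such that $\brk\Tf_e(\delta)=\m(2)$.
\end{itemize}
\end{prop}

We need one lemma about tensors and one about trees.

\begin{lem}\label{cut}
Let $e=L_1\mid L_2$ be an edge of a tree $T$. Then $\brk\Tf_e\leq\m$ on $V(T)$, and $V(T)$ contains the tensor
\[
\delta_e=\sum_{a,b\in B}a^{L_1}\otimes b^{L_2}.
\]
\end{lem}

\begin{proof}
Let $T_i$ be the component of $T-e$ that contains $L_i$, with $e_0\in T_1$. Grouping the terms of \eqref{psi} by the states at the ends of $e$ gives
\begin{equation}\label{factor}
\Psi_T(A)=\sum_{a,b\in B}A_e(a,b)\,\varphi_1(a)\otimes\varphi_2(b).
\end{equation}
Here $\varphi_i(a)\in\otimes_{L_i}W$ is the sum \eqref{psi} formed on $T_i$ alone, with the end of $e$ held in state $a$. The matrices are $G$-invariant, so $\varphi_i$ extends to a $G$-equivariant linear map on $W$. The image of $\fl_e\,\Psi_T(A)$ lies in $\varphi_2(W)$, which is a quotient of $W$. By \eqref{image}, the closed condition $\brk\Tf_e\leq\m$ holds on the image of $\Psi_T$, hence on $V(T)$.

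Now put the matrix of ones on $e$ and the identity on the other edges. Only the constant assignment contributes to $\varphi_i(a)$, so $\varphi_i(a)=a^{L_i}$ and \eqref{factor} equals $\delta_e$.
\end{proof}

\begin{lem}\label{cherry}
If $T,T_0\in\T$ are different, some edge split of $T$ crosses some edge split of $T_0$.
\end{lem}

\begin{proof}
We use induction on $n$. For $n=3$ there is only one tree, so let $n\geq4$ and take a cherry $\{i,j\}$ of $T$.

If it is not a cherry of $T_0$, the path from $i$ to $j$ in $T_0$ contains an edge between two interior vertices. Each side of this edge has exactly one of $i,j$ and at least one further leaf. So it crosses the edge split $\{i,j\}\mid L\setminus\{i,j\}$ of $T$.

If it is a cherry of $T_0$, delete $i$ and $j$ from both trees and give the label $i$ to their common neighbour. The two smaller trees are still different, so they have crossing edges. These edges also cross in $T$ and $T_0$, since restoring the cherry only adds $j$ to one of the four intersections.
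\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Part (i) is contained in Lemma \ref{cut}. For (ii), Lemma \ref{cherry} gives an edge $f=M_1\mid M_2$ of $T$ that crosses an edge $e=L_1\mid L_2$ of $T_0$. By Lemma \ref{cut}, $V(T)$ contains
\begin{equation}\label{identity}
\delta_f=\sum_{a,b\in B}\big(a^{L_1\cap M_1}\otimes b^{L_1\cap M_2}\big)\otimes\big(a^{L_2\cap M_1}\otimes b^{L_2\cap M_2}\big).
\end{equation}
As the four sets are non-empty, each parenthesis is a basis vector that determines the pair $(a,b)$. Thus $\fl_e\,\delta_f$ sends each left parenthesis to the corresponding right one, and all other basis vectors to zero. Its image is a copy of the $G$-module $W\otimes W$, and \eqref{image} applies.
\end{proof}

\section{Phylogenetic invariants}

We use the open sets of \cite[Notation 4.3]{CF11}.

\begin{notation}\label{open}
For $T\in\T$ and a bipartition $\beta$, let $\m_{\beta,T}$ be the entrywise maximum of $\brk\Tf_\beta$ on $V(T)$, and set
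\[
U_T=\{p\in V(T)\mid \brk\Tf_\beta(p)=\m_{\beta,T}\ \text{ for all }\beta\}.
\]
Each block of each thin flattening takes its largest rank on a non-empty open subset of $V(T)$. There are finitely many blocks and $V(T)$ is irreducible, so $U_T$ is open and dense in $V(T)$.
\end{notation}

\begin{thm}[Casanellas and Fern\'andez-S\'anchez]\label{main}
Let $(G,W)$ be any equivariant model, $p\in\bigcup_{T\in\T}U_T$ and $T_0\in\T$. Then $p\in V(T_0)$ if and only if $p\in Z(T_0)$.
\end{thm}

\begin{proof}
One implication is Proposition \ref{key}(i). For the other, let $p\in U_T\cap Z(T_0)$. If $T\neq T_0$, the point $\delta$ and the edge $e$ of Proposition \ref{key}(ii) give
\begin{equation}\label{chain}
\m(2)=\brk\Tf_e(\delta)\leq\brk\Tf_e(p)\leq\m.
\end{equation}
Taking dimensions we get $k^2\leq k$, which is false. Hence $T=T_0$ and $p\in V(T_0)$.
\end{proof}

The proof shows that $U_T$ does not meet $V(T_0)$ when $T\neq T_0$, so a generic point of $V(T)$ determines $T$. It also shows that many edge invariants can be discarded.

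\begin{cor}\label{block}
Fix $t$ such that $N_t$ occurs in $W\otimes W$, for instance the trivial representation. Theorem \ref{main} remains true if, for each edge of $T_0$, one keeps only the minors of order $m_t+1$ of the block $\psi_t$.
\end{cor}

\begin{proof}
The $t$-th entry of \eqref{chain} still holds, so it is enough to see that $\m(2)_t>m_t$. This is the hypothesis if $m_t=0$. Otherwise, observe that the vectors $a\otimes a$ and the vectors $a\otimes\sum_{b\neq a}b$, for $a\in B$, span two independent copies of $W$ in $W\otimes W$. Therefore $\m(2)_t\geq2m_t>m_t$.
\end{proof}

The values $\m_{\beta,T}$ have played no role so far. They make $U_T$ explicit, however, and they too can be found from the identity matrix and the matrix of ones. For ordinary flattenings the formula below is that of \cite{SFB23}, where its relation to \cite{CF11} is noted. Sending states along disjoint paths is an idea from tensor networks \cite{CFSSM16}. We use Menger's theorem \cite[\S3.3]{Die17}: in a finite graph, the least number of edges separating two disjoint sets of vertices equals the largest number of edge-disjoint paths between them.

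\begin{prop}\label{ranks}
Let $T\in\T$ and $\beta=L_1\mid L_2$, and let $\ell$ be the least number of edges separating $L_1$ from $L_2$ in $T$. Then $\m_{\beta,T}=\m(\ell)$.
\end{prop}

\begin{proof}
Delete $\ell$ separating edges. Let $T_1$ be the union of the components that meet $L_1$, and $T_2$ the union of the others. By minimality, each deleted edge joins $T_1$ to $T_2$. Group the terms of \eqref{psi} by the states at the ends of these edges. We get \eqref{factor} with $a,b\in B^\ell$ and with a product of $\ell$ entries in place of $A_e(a,b)$. (Here $\varphi_i(a)=0$ if $a$ asks for two different states at one vertex.) The image of the flattening lies in $\varphi_2(W^{\otimes\ell})$, so $\m_{\beta,T}\leq\m(\ell)$.

Conversely, take $\ell$ edge-disjoint paths from $L_1$ to $L_2$. They join leaves of a trivalent tree, so they share no vertex. Put the identity on their edges and the matrix of ones elsewhere. Up to a power of $k$, the tensor \eqref{psi} is then the product of a factor $\sum_a a\otimes a$ at the two ends of each path and a factor $\sum_a a$ at each remaining leaf. The image of its flattening along $\beta$ is a copy of $W^{\otimes\ell}$.
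\end{proof}

\begin{rem}
In the arXiv version of \cite[Proposition 3.1]{CF11}, a number $\min\{n_1,n_2\}$ appears in place of $\ell$, and it can be too large. For the caterpillar with leaves $1,\dots,8$ in this order and $L_1=\{2,3,4,8\}$, it equals $4$ while $\ell=3$. The formula of \cite{Eri05} was corrected in the same way in \cite{SFB23}. Theorem \ref{main} is not affected, because $\m_{\beta,T}$ is defined as a maximum in Notation \ref{open}, as it is in \cite[Notation 4.3]{CF11}.
\end{rem}

\section{Examples}

\subsection{Nucleotide models}
For $k=4$, the two ends of \eqref{chain} are as follows (see \cite[\S5]{CF11} for the groups and their characters). The last column is the least degree allowed by Corollary \ref{block}. Edge invariants of that degree alone decide the tree on $\bigcup_TU_T$, for any number of leaves.

\begin{center}
\begin{tabular}{l|c|c|c}
model & $\m$ & $\m(2)$ & degree\\ \hline
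general Markov & $(4)$ & $(16)$ & 5\\
strand symmetric & $(2,2)$ & $(8,8)$ & 3\\
Kimura 3-parameter & $(1,1,1,1)$ & $(4,4,4,4)$ & 2\\
Kimura 2-parameter & $(1,0,1,0,1)$ & $(3,1,3,1,4)$ & 1\\
Jukes--Cantor & $(1,0,0,1,0)$ & $(2,0,1,3,1)$ & 1
\end{tabular}
\end{center}

For quartets, the use of linear invariants in the last two models goes back to \cite{Lak87}.

\subsection{The open set is needed}
Take $G$ trivial, $B=\{0,1\}^2$, the quartets $T=12\mid34$ and $T_0=13\mid24$, and
\[
p=\sum_{i,j,l\in\{0,1\}}(i,j)\otimes(i,0)\otimes(l,j)\otimes(l,0).
\]
Then $p\in V(T)$. Indeed, use the identity on the edges to leaves $1$ and $3$, and the matrix of the map $(i,j)\mapsto(i,0)$ on the edges to leaves $2$ and $4$. On the interior edge, use the matrix with entry $1$ when the second coordinates agree and $0$ otherwise. Only four pairs of states occur at leaves $2$ and $4$, so $\rk\fl_{13\mid24}\,p\leq4$ and $p\in Z(T_0)$.

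However, $p\notin V(T_0)$. Fixing the states at leaves $2$ and $4$ slices a tensor into $4\times4$ matrices. The slices of $\Psi_{T_0}(A)$ have the form $PDQ$, with $P,Q$ fixed and $D$ diagonal. So on $V(T_0)$ any three linear combinations $X,Y,X'$ of slices satisfy the commutation relation $X\adj(Y)X'=X'\adj(Y)X$ (cf.\ \cite{AR03}). The slices of $p$ span the matrices $M\otimes\mathrm{Id}_2$, with $M$ an arbitrary $2\times2$ matrix. These do not commute, so the relation fails for $Y=\mathrm{Id}_4$.

\subsection{Trivalence is needed}
It is suggested in \cite[Remark 4.5]{CF11} that the theorem extends to trees with a common list of degrees. This is not so. Let $T$ and $T_0$ have five leaves and a single interior edge, $12\mid345$ and $34\mid125$ respectively. Contracting an edge amounts to putting the identity on it. Hence Lemma \ref{cut}, applied to trivalent refinements of $T$ and $T_0$, gives $V(T)\subseteq Z(T_0)$ and $\brk\Tf_{15\mid234}\leq\m$ on $V(T_0)$. By \eqref{identity}, the point $\delta_{12\mid345}$ of $V(T)$ violates this inequality. A generic point of $V(T)$ therefore lies in $Z(T_0)$ but not in $V(T_0)$.

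\end{document}
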